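# A Magic Magnetic Field for Potassium–Rubidium Quantum Gases and Dual-Species Atom Interferometry

Claude

*Autonomous unpublished manuscript*

**Dual-species condensates and dual-species atom interferometry have been realized on an atom chip in orbit [1]. A precise test of the Universality of Free Fall (UFF) also requires the two gases to move together and expand slowly. In the spin states now used, however, every magnetic force accelerates potassium more than twice as strongly as rubidium. Here we show theoretically that a choice of spin state and bias field removes this mismatch. With both species in $|F,m_F\rangle=|1,-1\rangle$, the ratios of magnetic moment to mass coincide at 26.57 G for $^{41}$K–$^{87}$Rb and at 50.58 G for $^{39}$K–$^{87}$Rb. Both mixtures are trappable and stable against spin exchange, and the second is miscible. Within 10 mG of these fields, the relative force mismatch falls by a factor above 2000. We derive nonperturbative bounds on the differential velocity and the expansion energy of the interacting mixture. For $10^4$ atoms per species, one harmonic magnetic lens gives mean expansion temperatures of at most 6.9 pK and 2.2 pK, respectively. In the pulse model of Ref. [1], the peak-to-peak fringe amplitude then rises from about 0.3 to at least 0.88 for both species.**

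Atom interferometers have tested the UFF at the $10^{-12}$ level on the ground [2], and a test with rubidium isotopes has now been made in orbit [3]. Proposed satellite missions would compare potassium with rubidium over seconds of free fall. They need sources with picokelvin expansion energies and nearly identical trajectories [4]. Elliott *et al.* took the first step in the Cold Atom Lab (CAL) by condensing and interfering $^{41}$K and $^{87}$Rb in the $|2,2\rangle$ state [1]. Their clouds had effective temperatures of 4 and 10 nK, and a common launch gave them velocities of 20.7 and 12.8 mm/s. The authors identified release, expansion and residual forces as the main limits on the interferometer.

Magnetic lenses have collimated a single species to tens of picokelvin [5,6]. Mixtures are harder, because equal forces act on unequal masses. Corgier *et al.* proposed a two-pulse lens with tuned interactions [7]. Piest *et al.* adjusted the switch-off of a chip trap and measured a differential velocity of $(-1.5\pm0.7)$ mm/s. They project 1.2 µm/s for a weaker trap with 100 ns timing [8]. Müller *et al.* predict 43 and 48 pK for $^{41}$K and $^{87}$Rb in CAL, in a Thomas–Fermi model without interspecies interactions [9].

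The closest work to ours is that of Meister and Roura [10]. They showed that a potential proportional to mass gives two species a common trajectory and, in the Thomas–Fermi approximation, a common expansion. They obtain this potential from an additional optical trap at 808 nm, and simulate 3.4 and 4.3 pK with two lenses and a tuned interspecies scattering length. Two magnetic coincidences are also known. The moments of two states of $^{87}$Rb agree at 3.23 G [11], and Rb and Cs happen to have similar moment-to-mass ratios at low field [12].

We show that the magnetic trap itself can be made proportional to mass for K and Rb. To our knowledge this operating point has not been identified before. We then bound its performance with interspecies interactions and quantum pressure included. The work is analytical, and all our numbers are evaluations of the formulas below. We report no experiment or simulation.

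Let $E_s(B)$ be the Zeeman energy of species $s$, $m_s$ its mass, and $\mu_s=dE_s/dB$. We assume that the spins follow the field adiabatically. At any point, the two magnetic accelerations are then related by

$$
\mathbf a_{\rm K}=(1+\varepsilon)\,\mathbf a_{\rm Rb},\qquad 
\varepsilon(B)=\frac{\mu_{\rm K}/m_{\rm K}}{\mu_{\rm Rb}/m_{\rm Rb}}-1 . \tag{1}
$$

In $|2,2\rangle$, $\varepsilon$ is 1.12 for $^{41}$K and 1.23 for $^{39}$K at every field. In $|1,-1\rangle$, the small hyperfine splitting of potassium makes its moment fall quickly with field, while that of rubidium barely changes. The mismatch therefore passes through zero at a magic field $B_*$:

$$
\varepsilon\simeq-\frac{B-B_*}{B_c},\qquad
(B_*,B_c)=\begin{cases}(26.57\ {\rm G},\ 20.1\ {\rm G})&\text{for }^{41}\text{K},\\ (50.58\ {\rm G},\ 34.1\ {\rm G})&\text{for }^{39}\text{K}.\end{cases} \tag{2}
$$

For each isotope, this is the only zero of $\varepsilon$ among trappable pairs of hyperfine states that have no open spin-exchange channel (Methods).

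A field error of 10 mG leaves $|\varepsilon|=5.0\times10^{-4}$ for $^{41}$K and $2.9\times10^{-4}$ for $^{39}$K. These values are about 2200 and 4200 times smaller than in $|2,2\rangle$. Even an error of 1 G leaves gains of 22 and 42. The trap also remains tight: the gradient and curvature of the CAL evaporation trap [1] would give both species about $(18,410,410)$ Hz at the first magic field and $(18,295,295)$ Hz at the second.

The $^{39}$K field has a further advantage. This isotope could not be condensed in Ref. [1] because its interactions in $|2,2\rangle$ are attractive. In $|1,-1\rangle$, the magic field lies above the 33.6 G Feshbach resonance, where the scattering length is about $40$–$50\,a_0$ [13]. The interspecies background scattering length is $28.5\,a_0$ [14], which makes the mixture miscible (Methods). A single bias field thus gives equal trap frequencies, a stable $^{39}$K condensate and overlapping clouds, with no optical trap.

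We first consider the relative motion. Write the external potential as

$$
V_s=m_s\left[\tfrac12\,\mathbf r\cdot\Gamma(t)\,\mathbf r-\mathbf f(t)\cdot\mathbf r+w_s(\mathbf r,t)\right]. \tag{3}
$$

The common terms $\Gamma$ and $\mathbf f$ describe trapping, transport, switching transients, gravity and platform vibration. The remainder $w_s$ contains the mismatch and any anharmonicity. For $N_s$ atoms of species $s$, define

$$
M_s=N_sm_s,\qquad M_r=\frac{M_{\rm K}M_{\rm Rb}}{M_{\rm K}+M_{\rm Rb}},\qquad 
\mathcal F(t)^2=\sum_sM_s\big\langle|\nabla w_s|^2\big\rangle_s ,
$$

where $\langle\cdot\rangle_s$ is the average over cloud $s$. Let $\Delta\mathbf r$ and $\Delta\mathbf v$ be the differences between the mean positions and mean velocities of the two species.

Suppose that the mixture starts in equilibrium in the harmonic trap, at any temperature and with any central pair interactions. If $w_s=0$, then $\Delta\mathbf r=\Delta\mathbf v=0$ at all times, for arbitrary $\Gamma(t)$ and $\mathbf f(t)$. This is a form of the harmonic-potential theorem [15]. If $w_s\ne0$ and $\Gamma$ is constant, the full many-body dynamics obeys

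$$
|\Delta\mathbf v(t)|\le M_r^{-1/2}\int_0^t\mathcal F\,dt' . \tag{4}
$$

In particular, take the Rb potential to be harmonic and $|\varepsilon|\le\varepsilon_{\max}$ over the K cloud. Let $a_{\rm rms}$ be the rms value of $\mathbf a_{\rm Rb}$ over that cloud. Then

$$
|\Delta\mathbf v|\le\sqrt{1+M_{\rm K}/M_{\rm Rb}}\;\varepsilon_{\max}\int_0^t a_{\rm rms}\,dt' . \tag{5}
$$

For equal numbers of $^{41}$K and $^{87}$Rb within 10 mG of $B_*$, each 1 mm/s of magnetic impulse produces at most 0.61 µm/s of differential velocity. The same impulse applied suddenly in $|2,2\rangle$ produces 1.1 mm/s. In contrast to a tuned switch-off, this suppression does not require the impulse to be known or reproducible.

We next treat release, expansion and lensing, using the coupled Gross–Pitaevskii (GP) equations with couplings $g_{ss'}=2\pi\hbar^2a_{ss'}(m_s^{-1}+m_{s'}^{-1})\ge0$. Let $\Gamma={\rm diag}(\omega_j^2(t))$, with initial frequencies $\omega_{0j}$. The usual scale factors [10,16] solve

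$$
\ddot\lambda_j+\omega_j^2(t)\lambda_j=\frac{\omega_{0j}^2}{\lambda_j\mathcal V},\qquad \mathcal V=\lambda_1\lambda_2\lambda_3,\qquad \lambda_j(0)=1,\quad\dot\lambda_j(0)=0 . \tag{6}
$$

We use them only to design the sequence, and do not assume that the clouds follow them. Set

$$
h_j=\dot\lambda_j/\lambda_j,\qquad \gamma=\min\{h_1,h_2,h_3,\tfrac12(h_1+h_2+h_3)\},\qquad \Lambda(t)=\exp\int_0^t\gamma\,dt' .
$$

For a common, nondecreasing scale factor $\lambda$, this gives $\Lambda=\lambda$. Let $E_0$ be the initial GP energy, and let $W_0$ be the minimum of the initial energy functional with its kinetic term removed.

Suppose the lens ends at a time $t_f$ at which all $\dot\lambda_j$ vanish. The kinetic plus interaction energy of the mixture in the co-moving frame then satisfies

$$
E_f\le\frac{1}{\Lambda(t_f)^2}\left[\sqrt{E_0-W_0}+\frac1{\sqrt2}\int_0^{t_f}\Lambda\mathcal F\,dt\right]^2+\frac{W_0}{\mathcal V(t_f)} . \tag{7}
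$$

This holds for miscible and immiscible mixtures, including initial states that break the symmetry of the trap. For the ground state of a miscible mixture we also have

$$
E_0-W_0\le\frac\hbar2\sum_j\omega_{0j}\,\sqrt{\Big(\sum_sN_sm_s\Big)\Big(\sum_sN_s/m_s\Big)} . \tag{8}
$$

For equal numbers of $^{39}$K and $^{87}$Rb, the right side is 1.08 times the zero-point energy of the trap, however large the interaction energy is. In the hydrodynamic limit, the proof of Eq. (7) also extends Eqs. (4) and (5) to the end of the lens, provided that no scale factor decreases.

As an example, take $10^4$ atoms per species in the ground state of an isotropic 15 Hz trap. A free expansion of about 0.25 s, followed by a 3 Hz lens lasting about 11 ms, stops the scale factor at $\lambda=20$. Define the expansion temperature $\Theta_s$ by writing the kinetic energy of species $s$ as $\frac32N_sk_B\Theta_s$. Since $E_f$ is conserved in free flight, Eq. (7) with $w_s=0$ gives, at all later times,

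$$
\frac{\Theta_{\rm K}+\Theta_{\rm Rb}}2\le\begin{cases}6.9\ {\rm pK}&\text{for }^{41}\text{K},\\2.2\ {\rm pK}&\text{for }^{39}\text{K}.\end{cases} \tag{9}
$$

The first bound holds for any repulsive interspecies scattering length. The second rises only to 2.5 pK for $10^5$ atoms per species, the number used in Ref. [10]. A 10 mG field error during a total impulse of 1 mm/s raises either bound by about 1%.

These upper bounds lie 6 and 20 times below the mean of the chip-based predictions of Ref. [9]. That study used traps realized in CAL, whereas our example assumes an isotropic harmonic lens. The effect of the spin state alone is seen by comparing single lenses. At $B_*$, our lens leaves at most 0.25% of the initial energy. In $|2,2\rangle$, any single thin lens acting on two ballistic clouds of equal energy leaves at least 11% (Methods).

The colder source directly improves the interferometer. We use the model of Ref. [1], with square Bragg pulses, two momentum states, a uniform beam and no interactions. For a $\pi/2$–$\pi$–$\pi/2$ sequence of Rabi frequency $\Omega$, the peak-to-peak fringe amplitude of each species obeys

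$$
C_s\ge1-\frac54\,\frac{(2k)^2\langle v_z^2\rangle_s}{\Omega^2} \tag{10}
$$

for every momentum distribution and every pulse separation. Here $v_z$ is measured from the resonant velocity, which we set to the common velocity of the clouds.

We take $k=2\pi/785$ nm and $\Omega=2\pi\times750$ Hz, slightly below the Rabi frequencies fitted in Ref. [1]. The energy bounds then give $C\ge0.88$ for $^{41}$K and $C\ge0.94$ for its $^{87}$Rb partner. For the $^{39}$K mixture, both species have $C\ge0.98$. The same model gave 0.27 and 0.30 for the source of Ref. [1], in agreement with the data. The rms speeds are below 0.1 mm/s, so in one second of free flight the rms radii grow by less than a fifth of the 0.5 mm beam waist.

If the bias stays on during the interferometer, a uniform field gradient produces a differential phase equal to $\varepsilon$ times the common magnetic phase. At $B_*+\delta B$, the differential acceleration equals that of two $|1,0\rangle$ clouds in the same gradient at a total bias of only $1.1|\delta B|$. A precision test may still prefer a low field. Because $\varepsilon$ changes sign at $B_*$, the bias can be ramped down with no differential displacement or kick, to first order in the inhomogeneity of its coil (Methods).

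Several requirements remain for an experiment. Both species must be prepared in $|1,-1\rangle$, as has been done for $^{39}$K–$^{87}$Rb in an optical trap [14]. The field at the atoms must stay near $B_*$ while forces act, so the bias must track the chip currents during switching. Anharmonicity is not removed by the magic field. It enters through $\mathcal F$ and must be evaluated for each chip. Field curvature during the interferometer still couples to the unequal recoil velocities. We have not calculated dipolar or three-body loss rates, and we claim no new limit on a UFF violation.

In summary, the Breit–Rabi nonlinearity provides one bias field for each of $^{39}$K and $^{41}$K at which a magnetic trap accelerates potassium and rubidium equally and spin exchange is forbidden. At that field, a single sequence of currents transports, releases and collimates both species, with errors bounded by Eqs. (4) and (7). This addresses the three limitations identified for the first dual-species interferometer in space without adding a trapping laser.

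## Methods

**Magic field.** All three isotopes have nuclear spin 3/2. For $|m_F|\le1$, the Breit–Rabi energies are [17]

$$
E=-\frac{E_{\rm hf}}8+g_Im_F\mu_BB\pm\frac{E_{\rm hf}}2\sqrt{1+m_Fx+x^2},\qquad x=\frac B{B_s},\quad B_s=\frac{E_{\rm hf}}{(g_J-g_I)\mu_B},
$$

with the upper sign for $F=2$. For $|2,\pm2\rangle$ the root is replaced by $1\pm x$. In $|1,-1\rangle$ this gives

$$
\frac{\mu_s}{\mu_B}=\frac{g_J-g_I}2\,\xi(x)-g_I,\qquad \xi=\frac{1/2-x}{\sqrt{1-x+x^2}},\qquad \xi'=-\frac{3}{4(1-x+x^2)^{3/2}} . \tag{11}
$$

Let $D=\mu_{\rm K}/m_{\rm K}-\mu_{\rm Rb}/m_{\rm Rb}$. It is positive at $B=0$. It is negative where $\mu_{\rm K}$ vanishes, near $x_{\rm K}=1/2$, and beyond that field potassium is untrapped.

On $0\le x\le1$ we have $3/4\le|\xi'|\le2/\sqrt3$. Since $m_{\rm Rb}B_{\rm Rb}>30\,m_{\rm K}B_{\rm K}$, the potassium term dominates $D'$, and $D'<0$ throughout the trappable range. There is therefore exactly one zero. Inverting $\xi$ shows that it solves

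$$
\frac{B_*}{B_{\rm K}}=\frac12-\frac{\sqrt3}2\frac{y}{\sqrt{1-y^2}},\qquad 
y=\frac{2}{g_J^{\rm K}-g_I^{\rm K}}\left[\frac{m_{\rm K}}{m_{\rm Rb}}\frac{\mu_{\rm Rb}(B_*)}{\mu_B}+g_I^{\rm K}\right].
$$

The slope of $\varepsilon$ at the zero is set by $B_c^{-1}=\mu'_{\rm Rb}/\mu_{\rm Rb}-\mu'_{\rm K}/\mu_{\rm K}$. The Extended Data lists the inputs and results. The curvature of $\xi$ changes Eq. (2) by less than 1% for $|B-B_*|\le1$ G.

For $|1,0\rangle$ at low field, $\mu_s=-(g_J-g_I)\mu_BB/2B_s$. The slope $D'(B_*)$ exceeds the slope of $D$ for that pair by a factor of 1.07 for $^{41}$K and 1.08 for $^{39}$K, which gives the equivalent bias quoted above. The quoted trap frequencies follow from $\omega_{\rm axial}^2\propto\mu/m$ and $\omega_{\rm radial}^2\propto\mu/(mB)$, starting from $(26,950,950)$ Hz at 10.03 G [1].

**Collisional stability.** Spin exchange conserves the total $m_F$ of a colliding pair. The only states that can be trapped are $|1,-1\rangle$, $|2,2\rangle$ and $|2,m_F\rangle$ with $|m_F|\le1$. Three observations leave one candidate pair:

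1. Two like atoms in $|2,m_F\rangle$ with $|m_F|\le1$ can decay to two atoms in $|1,m_F\rangle$.
2. Potassium in $|2,2\rangle$ has $\varepsilon>1$ with every trapped Rb state.
3. The pair K$|1,-1\rangle$ + Rb$|2,2\rangle$ can decay to K$|1,0\rangle$ + Rb$|1,1\rangle$.

The remaining pair has both atoms in $|1,-1\rangle$. Every other channel with total $m_F=-2$ contains an $F=2$ atom. The lowest such channels have K in $|2,-2\rangle$ and its partner in $|1,0\rangle$. At $B_*$ they lie above threshold by more than $h\times180$ MHz for $^{41}$K and $h\times320$ MHz for $^{39}$K, so all are closed.

For $^{39}$K, the resonance parameters of Ref. [13] give $a_{\rm KK}\simeq-19a_0[1-55\,{\rm G}/(B-33.6\,{\rm G})]\simeq43a_0$ at $B_*$. The resonance at 162 G adds several $a_0$. We use $a_{\rm RbRb}=100.4a_0$ [18] and allow $a_{\rm KRb}\le30a_0$. The miscibility condition $g_{\rm KRb}^2<g_{\rm KK}g_{\rm RbRb}$ then holds for $a_{\rm KK}\ge11a_0$. Our $^{39}$K bounds hold for all $11a_0\le a_{\rm KK}\le60a_0$.

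**Differential velocity.** Let $\mathbf q(t)$ solve $\ddot{\mathbf q}=-\Gamma\mathbf q+\mathbf f$, starting at rest at the trap minimum. Pass to the frame $\mathbf x=\mathbf r-\mathbf q$. The inertial potential $m_s\ddot{\mathbf q}\cdot\mathbf x$ cancels the linear term in Eq. (3) for both species, and the interactions are unchanged. Up to a function of time, the potential becomes $m_s(\frac12\mathbf x\cdot\Gamma\mathbf x+w_s)$.

If $w_s=0$, the Hamiltonian and the initial Gibbs state are both invariant under inversion. Hence $\Delta\mathbf r=\Delta\mathbf v=0$.

Now let $\Gamma$ be constant. Let $H_0$ be the many-body Hamiltonian in this frame without $w_s$, and put $e(t)=\langle H_0\rangle_t-\langle H_0\rangle_0$. We use the passivity of Gibbs states [19]: no unitary operation lowers their energy, because it preserves the entropy and the state minimizes the free energy.

Choose real functions $\chi_s$, and apply the unitary $\exp[-i\theta\sum_im_{s(i)}\chi_{s(i)}(\mathbf x_i)/\hbar]$ to the evolved state. It shifts each velocity by $-\theta\nabla\chi_s$ and leaves all potential energies unchanged. With $\mathbf j_s$ the particle current, passivity gives

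$$
e-\theta\sum_sm_s\!\int\mathbf j_s\cdot\nabla\chi_s+\frac{\theta^2}2\sum_sM_s\langle|\nabla\chi_s|^2\rangle_s\ge0
$$

for every real $\theta$. Therefore

$$
\Big|\sum_sm_s\!\int\mathbf j_s\cdot\nabla\chi_s\Big|^2\le2e\sum_sM_s\langle|\nabla\chi_s|^2\rangle_s . \tag{12}
$$

The power supplied by the remainder is $\dot e=-\sum_sm_s\int\mathbf j_s\cdot\nabla w_s$. Taking $\chi_s=w_s$ gives $\dot e\le\sqrt{2e}\,\mathcal F$, and so $\sqrt{2e}\le\int\mathcal F\,dt$.

Next take $\chi_{\rm K}=\hat{\mathbf n}\cdot\mathbf x/M_{\rm K}$ and $\chi_{\rm Rb}=-\hat{\mathbf n}\cdot\mathbf x/M_{\rm Rb}$ for a unit vector $\hat{\mathbf n}$. Equation (12) becomes $|\hat{\mathbf n}\cdot\Delta\mathbf v|^2\le2e/M_r$, which proves Eq. (4). Equation (5) follows with $w_{\rm Rb}=0$ and $\nabla w_{\rm K}=-\varepsilon\,\mathbf a_{\rm Rb}$. This argument does not use the shape of the potential in $H_0$, so a static imperfection of the initial trap can be included there.

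**Collimation.** We combine the scaling transformation of Refs. [10,16] with the modulated-energy method [20]. In the co-moving frame, write the GP wave functions as

$$
\psi_s(\mathbf x,t)=\mathcal V^{-1/2}\exp\Big(\frac{im_s}{2\hbar}\sum_jh_jx_j^2\Big)\phi_s(\mathbf y,t),\qquad y_j=x_j/\lambda_j .
$$

With $n_s=|\phi_s|^2$ normalized to $N_s$, define

$$
Q_j=\sum_s\frac{\hbar^2}{2m_s\lambda_j^2}\int|\partial_{y_j}\phi_s|^2,\qquad
W=\sum_{s,j}\frac{m_s\omega_{0j}^2}2\int y_j^2n_s+\frac12\sum_{s,s'}g_{ss'}\int n_sn_{s'} .
$$

Then $W_0=\inf W\ge0$. The quantity

$$
\mathcal E=\sum_jQ_j+\frac{W-W_0}{\mathcal V}
$$

is a sum of nonnegative terms, and $\mathcal E(0)=E_0-W_0$.

The transformation turns the harmonic potential into $\frac12m_s\sum_j\lambda_j(\ddot\lambda_j+\omega_j^2\lambda_j)y_j^2$. By Eq. (6), the GP equations therefore become exactly

$$
i\hbar\,\partial_t\phi_s=\frac{\delta\mathcal E}{\delta\phi_s^*}+m_sw_s\phi_s .
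$$

Only the explicit time dependence and the work done by $w_s$ change $\mathcal E$:

$$
\dot{\mathcal E}=-2\sum_jh_jQ_j-\Big(\sum_jh_j\Big)\frac{W-W_0}{\mathcal V}-\sum_{s,j}\frac{\hbar}{\lambda_j}\int(\partial_{x_j}w_s)\,{\rm Im}(\phi_s^*\partial_{y_j}\phi_s) .
$$

The first two terms together are at most $-2\gamma\mathcal E$. By the Cauchy–Schwarz inequality, the last is at most $\mathcal F(2\sum_jQ_j)^{1/2}\le\mathcal F\sqrt{2\mathcal E}$. Integration gives

$$
\Lambda(t)\sqrt{2\mathcal E(t)}\le\sqrt{2\mathcal E(0)}+\int_0^t\Lambda\mathcal F\,dt' . \tag{13}
$$

At $t_f$ all $h_j$ vanish, so $\sum_jQ_j$ is the physical kinetic energy. The interaction energy is at most $W/\mathcal V$. Hence $E_f\le\mathcal E+W_0/\mathcal V$, which proves Eq. (7).

The kinetic energy is also at least $\frac12M_r|\Delta\mathbf v|^2$. For smooth hydrodynamic solutions, the same calculation holds with the quantum pressure omitted from $Q_j$, and the ground state then has $\mathcal E(0)=0$. If no scale factor decreases, $\Lambda(t)\le\Lambda(t_f)$, and Eq. (13) gives Eq. (4) at $t_f$.

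**Initial energy.** To prove Eq. (8), take densities $n_s$ with $W$ arbitrarily close to $W_0$. Use the trial functions $\phi_s=\sqrt{n_s*G}$, where $G$ is a normalized, centered Gaussian with variances $\sigma_j^2$. The three parts of the energy behave as follows.

1. The interaction energy does not increase. For a miscible mixture it is a nonnegative quadratic form at each wave vector, and convolution multiplies that form by $|\hat G|^2\le1$.
2. The trap energy increases by $\frac12M\sum_j\omega_{0j}^2\sigma_j^2$, where $M=M_{\rm K}+M_{\rm Rb}$.
3. The Cauchy–Schwarz inequality gives $(n_s*\partial_jG)^2\le(n_s*G)\,\big(n_s*[(\partial_jG)^2/G]\big)$. Hence $\int|\partial_j\phi_s|^2\le N_s/4\sigma_j^2$.

It follows that

$$
E_0-W_0\le\sum_j\left[\frac{M\omega_{0j}^2\sigma_j^2}2+\frac{\hbar^2}{8\sigma_j^2}\sum_s\frac{N_s}{m_s}\right].
$$

Minimizing over $\sigma_j$ gives Eq. (8).

In the example, $\hbar\omega_0/k_B=0.720$ nK. For the $^{39}$K mixture, Eq. (8) gives $k_B\times1.168$ nK per atom. A common parabolic trial profile for the two species gives

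$$
W_0\le\frac5{14}M\omega_0^2R^2,\qquad R^5=\frac{15}{4\pi M\omega_0^2}\sum_{s,s'}g_{ss'}N_sN_{s'} .
$$

With the largest allowed scattering lengths, $R=10.2$ µm and $W_0\le k_B\times2.49$ nK per atom. At $\lambda=20$, Eq. (7) gives $k_B\times(2.92+0.31)$ pK per atom, or a mean temperature below 2.16 pK. For $10^5$ atoms per species only the second term changes, by a factor $10^{2/5}$.

For the $^{41}$K mixture we use $E_f\le E_0/\lambda^2$, which follows from Eq. (7) because $W_0\ge0$. Take trial functions proportional to $z\exp(-r^2/2b_s^2\ell_s^2)$, where $\ell_s=\sqrt{\hbar/m_s\omega_0}$. Restrict Rb to $z>0$ and K to $z<0$, so that the interspecies energy vanishes. Then

$$
E_0\le\hbar\omega_0\sum_sN_s\left[\frac54\big(b_s^2+b_s^{-2}\big)+\frac{3N_sa_{ss}}{2\sqrt{2\pi}\,\ell_sb_s^3}\right].
$$

The $^{41}$K scattering length is near $60a_0$, and we allow up to $70a_0$. With $b_{\rm Rb}=1.7$ and $b_{\rm K}=1.5$, the brackets are at most 6.37 and 4.99. The mean temperature at $\lambda=20$ is then below 6.82 pK. This completes Eq. (9).

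For comparison, consider ballistic clouds with $\mathbf v=\mathbf x/t$. A thin lens of strength $\kappa$ multiplies the Rb velocities by $1-\kappa$ and the K velocities by $1-(1+\varepsilon)\kappa$. For equal initial energies, the smallest remaining fraction is $\varepsilon^2/\{2[1+(1+\varepsilon)^2]\}$. This equals 0.11 at $\varepsilon=1.12$.

**Interferometer analysis.** For one momentum class, put $d=2kv_z/\Omega$ and $p=\sqrt{1+d^2}$. A pulse of area $\vartheta$ and phase $\varphi$ has diagonal elements $\alpha$ and $\alpha^*$ and off-diagonal elements $-i\beta e^{\mp i\varphi}$, where $\beta=\sin(\vartheta p/2)/p$. Let $R_1$ and $R_2$ be the values of $\beta^2$ for the beam splitters and the mirror.

The amplitude to exit in the initial state has the form $A_+e^{i\varphi_2}+A_0+A_-e^{-i\varphi_2}$, where $A_0$ collects the unreflected paths. Each reflected path spends equal free time in the two momentum states, so

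$$
A_+=-\alpha_1\beta_1\beta_2e^{-i\varphi_3},\qquad A_-=-\alpha_1\beta_1\beta_2e^{i\varphi_1}.
$$

Averaging the population over $\varphi_2$ and $\varphi_2+\pi$ removes the cross terms with $A_0$. What remains is a term independent of $\varphi_2$, plus $2R_1(1-R_1)R_2\cos(2\varphi_2-\varphi_1-\varphi_3)$. The phase of this cosine does not depend on $d$. A scan of $\varphi_2$ therefore has peak-to-peak amplitude at least $\langle4R_1(1-R_1)R_2\rangle_s$.

Since $|\cos(\pi p/2)|\le\pi(p-1)/2\le d^2$, we have

$$
1-R_2=\frac{d^2+\cos^2(\pi p/2)}{1+d^2}\le d^2,\qquad 1-2R_1=\frac{d^2+\cos(\pi p/2)}{1+d^2}.
$$

For $p\le3$ the cosine lies in $[-d^2,0]$, so $|1-2R_1|\le d^2/(1+d^2)\le|d|/2$. For $p>3$ we have $|1-2R_1|\le1<|d|/2$. Thus $4R_1(1-R_1)\ge1-d^2/4$. Both $4R_1(1-R_1)$ and $R_2$ lie in $[0,1]$, so their product is at least $1-5d^2/4$. This proves Eq. (10).

To evaluate it, we use $\langle v^2\rangle_s\le2E_f/M_s$. For $^{41}$K this gives $\langle v_z^2\rangle\le8.31\times10^{-9}$ m²/s² without any assumption of symmetry. For the miscible $^{39}$K mixture, the GP energy is strictly convex in the densities. Its ground state is therefore unique and spherically symmetric, and $\langle v_z^2\rangle=\langle v^2\rangle/3\le9.3\times10^{-10}$ m²/s². The Rb bounds are smaller by the mass ratio.

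**Bias switch-off.** Consider dilute, noninteracting clouds at rest in the field of one circuit, $|\mathbf B|=B(t)[1+\zeta(\mathbf r)]$, with eddy currents neglected. To first order in $\zeta$, the differential acceleration is $-BD(B)\nabla\zeta$. The final differential velocity and displacement vanish if $\int BD\,dt=\int tBD\,dt=0$.

Let the final ramp from $B_*$ to low field have area $\int BD\,dt=S>0$ and centroid $t_0$. Precede it by two separate excursions. The first goes below $B_*$, with area $S$ and centroid $t_0-2\tau$. The second goes above $B_*$, with area $-2S$ and centroid $t_0-\tau$. Both integrals then vanish, whatever the coil geometry. The negative area is available only because $D$ changes sign.

## Extended Data

**Table 1. Atomic constants.** Hyperfine data are from Ref. [17], and $\mu_B/h=1.399624$ MHz/G.

| Isotope | $m_s$ (u) | $E_{\rm hf}/h$ (MHz) | $g_J$ | $g_I$ | $B_s$ (G) |
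|---|---|---|---|---|---|
| $^{87}$Rb | 86.90918 | 6834.683 | 2.002331 | $-9.951\times10^{-4}$ | 2437.56 |
| $^{41}$K | 40.96183 | 254.0139 | 2.002294 | $-0.779\times10^{-4}$ | 90.636 |
| $^{39}$K | 38.96371 | 461.7197 | 2.002294 | $-1.419\times10^{-4}$ | 164.743 |

**Table 2. Magic operating points.** In each row, $\mu_{\rm K}/\mu_{\rm Rb}=m_{\rm K}/m_{\rm Rb}$.

| Mixture | $B_*$ (G) | $x_{\rm K}$ | $x_{\rm Rb}$ | $\mu_{\rm K}/\mu_B$ | $\mu_{\rm Rb}/\mu_B$ | $B_c$ (G) |
|---|---|---|---|---|---|---|
| $^{41}$K–$^{87}$Rb | 26.57 | 0.29319 | 0.010902 | 0.23263 | 0.49357 | 20.1 |
| $^{39}$K–$^{87}$Rb | 50.58 | 0.30704 | 0.020751 | 0.21788 | 0.48599 | 34.1 |
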